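\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\title{Flops and minimal models of generalised pairs without the NQC condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that flops connect the minimal models of a projective generalised pair whose nef part is an arbitrary nef $\R$-divisor. For such pairs we also characterise the existence of a minimal model by a Lipschitz estimate for the Nakayama--Zariski decomposition, and we deduce that it implies termination with scaling.
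\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns two basic properties of minimal models: any two of them are connected by flops, and once one of them exists, the Minimal Model Program (MMP) with scaling terminates. For generalised pairs, both properties are known when the nef part is NQC, that is, a non-negative combination of nef $\Q$-Cartier divisors. We remove this hypothesis for projective generalised pairs over $\C$.

\subsection*{Previous work}
Kawamata proved in \cite{Kaw08} that flops connect minimal models with terminal singularities; when the boundary is big, see \cite{BCHM}. The result was extended to log canonical pairs in \cite{Has20} and to NQC generalised pairs in \cite{Cha23}. That the existence of a minimal model implies termination with scaling is due to \cite{Bir12} for usual pairs and to \cite{HL22} for NQC generalised pairs. Moreover, an NQC generalised pair has a minimal model precisely when the positive part of its Nakayama--Zariski decomposition is NQC on some resolution; see \cite{BH14} and \cite[Theorem I]{TX24}. For generalised pairs with rational data, the existence of minimal models was recently announced in \cite{OAI26}.

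Much less is known without the NQC condition, although the MMP can be run in this setting; see \cite{BZ16,CHLX23}. The condition already fails for an irrational nef class of square zero on an abelian surface, see \cite{HL20}, and it is not available in K\"ahler geometry, where the nef part is a transcendental class; see \cite{DHY23,HW26}. To our knowledge, both properties above were open without it, even for projective klt generalised pairs.

The obstacle is the same in both cases. The known proofs perturb a nef adjoint divisor $D$ to $D+tH$, and they need the $(D+tH)$-MMP to be $D$-trivial for small $t$. This follows from a \emph{gap}: if $D$ is NQC, then its positive degrees on curves are bounded away from zero, on all models in the MMP at once. In general there is no gap, even on the extremal curves of one variety. For instance, let $X$ be the Kummer surface of $E\times E$, where $E$ is an elliptic curve, and let $g$ be the automorphism induced by a hyperbolic element of $\mathrm{SL}_2(\Z)$. There is a nonzero nef class $M$ with $g^*M=\lambda M$ for some $\lambda>1$. If $\Gamma$ is the $(-2)$-curve coming from $E\times\{0\}$, then the degrees $(K_X+M)\cdot g^{-k}(\Gamma)$ are positive and tend to zero.

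\subsection*{The Lipschitz condition}
For a prime divisor $F$ over $X$, we denote by $\sigma_F$ Nakayama's asymptotic multiplicity along $F$, and by $a(F,X,B+M)$ the \emph{log} discrepancy of $F$. Our first result gives a criterion for the existence of minimal models which involves no rationality. The notion of a weak minimal model, see Definition~\ref{dfn:weak}, includes minimal models in the sense of Birkar--Shokurov.

\begin{thm}\label{thm:lipschitz}
Let $(X,B+M)$ be a projective log canonical generalised pair such that $X$ is $\Q$-factorial and klt, and such that $D:=K_X+B+M$ is pseudoeffective. Let $A$ be an ample $\R$-divisor on $X$. Then the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $(X,B+M)$ has a minimal model;
\item $(X,B+M)$ has a weak minimal model;
\item there is a constant $C>0$ such that, for all $t>0$ and all prime divisors $F$ over $X$,
\[
\sigma_F(D)-\sigma_F(D+tA)\leq Ct\,\bigl(a(F,X,B+M)+\sigma_F(D)\bigr);
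\]
\item every $D$-MMP with scaling of $A$ terminates.
\end{enumerate}
\end{thm}

The theorem covers $\Q$-factorial dlt generalised pairs, and hence a dlt blowup of any log canonical generalised pair.

\subsection*{The main result}
Our main result extends Kawamata's theorem to arbitrary nef parts.

\begin{thm}\label{mainthm}
Let $(X,B+M)$ and $(X',B'+M')$ be projective log canonical generalised pairs with $K_X+B+M$ and $K_{X'}+B'+M'$ nef. Let $\varphi\colon X\dashrightarrow X'$ be an isomorphism in codimension $1$ such that $B'=\varphi_*B$, and such that $M$ and $M'$ come from one nef $\R$-divisor on a common resolution. Assume that $\varphi$ is an isomorphism at the generic point of each log canonical centre of $(X,B+M)$.
\begin{enumerate}[\rm(a)]
\item If $X$ and $X'$ are $\Q$-factorial and $X$ is klt, then $\varphi$ is a composition of finitely many flops.
\item In general, for every dlt blowup $Y\to X$ there is a dlt blowup $Y'\to X'$ such that the induced map $Y\dashrightarrow Y'$ is a composition of finitely many flops.
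\end{enumerate}
\end{thm}

The assumption on log canonical centres is empty in the klt case, and it holds for outputs of the MMP. We thus obtain the following.

\begin{cor}\label{cor:flops}
Let $(X,B+M)$ be a projective generalised pair with $K_X+B+M$ pseudoeffective.
\begin{enumerate}[\rm(a)]
\item If $(X,B+M)$ is klt, then any two of its $\Q$-factorial minimal models are connected by flops.
\item If $(X,B+M)$ is log canonical and $X$ is $\Q$-factorial and klt, then the outputs of any two terminating $(K_X+B+M)$-MMPs are connected by flops.
\end{enumerate}
\end{cor}

We do not claim that minimal models exist without the NQC condition, and we do not treat non-projective K\"ahler varieties.

We now sketch the proofs. In place of the gap we use Proposition~\ref{pro:finite}: on all models of $X$ on which the strict transform of $A$ has bounded singularities, the extremal rays which are negative for $D+\delta A$ give only finitely many classes in $N_1(X)_\R$. The bound on Cartier indices in its proof is the local volume argument of Han, Qi and Zhuang \cite{HQZ25}. That paper, and Hashizume's termination theorem \cite{Has26}, are the closest earlier results; they concern the models in an MMP with a big boundary. The MMP in Theorem~\ref{thm:lipschitz} is not of this kind, and its flipping rays would eventually be \emph{positive} for $D+\delta A$. We therefore use the Nakayama--Zariski decomposition to control the singularities of $A$, and we apply the proposition to the \emph{flipped} rays. This is carried out in Section~\ref{sec:lipschitz}. In Section~\ref{sec:main} the proposition provides a gap for exactly those rays which occur in Kawamata's argument.

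\section{Preliminaries}\label{sec:prelim}

All varieties are normal and projective over $\C$, and divisors have real coefficients unless we say otherwise. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. If $G$ is an $\R$-Cartier divisor on $X$ and $F$ is a prime divisor over $X$, then $\mult_FG$ is the coefficient of $F$ in the pullback of $G$. We use the negativity lemma \cite[Lemma 3.39]{KM98} freely.

\subsection{Generalised pairs}

A \emph{generalised pair}, or \emph{g-pair}, $(X,B+M)$ is given by a divisor $B\geq0$ on $X$ and a nef divisor $M_W$ on a resolution $p\colon W\to X$, such that $M=p_*M_W$ and $K_X+B+M$ is $\R$-Cartier; see \cite{BZ16}. We may replace $W$ by a higher model and $M_W$ by its pullback. Writing
\[
K_W+B_W+M_W=p^*(K_X+B+M),
\]
we set $a(F,X,B+M):=1-\mult_FB_W$ for each prime divisor $F$ on $W$. When $B=0$ and $M_W=0$, we write $a(F,X)$.

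The g-pair is \emph{klt} if all these numbers are positive, and \emph{log canonical} if they are non-negative. In the latter case, the centres of the divisors with log discrepancy zero are the \emph{log canonical centres}; there are finitely many. A log canonical g-pair is \emph{dlt} if $(X,B)$ is log smooth at the generic point of each log canonical centre, and that centre is a stratum of $\lfloor B\rfloor$. If $X$ is $\Q$-factorial, then $p^*M\geq M_W$ by the negativity lemma, so that
\begin{equation}\label{eq:compare}
a(F,X)\geq a(F,X,B+M).
\end{equation}
In particular, the variety underlying a $\Q$-factorial dlt g-pair is klt. By \cite[Lemma 4.5]{BZ16} and \cite[Proposition 3.10]{HL22}, every log canonical g-pair has a \emph{dlt blowup}: a crepant birational morphism from a $\Q$-factorial dlt g-pair whose exceptional divisors all have log discrepancy zero.

\begin{lem}\label{lem:usual}
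Let $(X,B+M)$ be a klt g-pair with $M_W$ big. Then there is a klt pair $(X,\Delta)$ with $\Delta$ big and $K_X+\Delta\sim_\R K_X+B+M$.
\end{lem}

\begin{proof}
There is a divisor $G\geq0$ such that $M_W-\frac1kG$ is ample for all $k\geq1$. For $k\gg0$ and a general effective $H\sim_\R M_W-\frac1kG$ with small coefficients, the sub-pair $(W,B_W+H+\frac1kG)$ is klt. Set $\Delta:=B+p_*(H+\frac1kG)$.
\end{proof}

\begin{notation}\label{not:psi}
Let $\varphi\colon X\dashrightarrow Y$ be a birational contraction between $\Q$-factorial varieties, with a common resolution $(p,q)\colon W\to X\times Y$. For a divisor $L$ on $X$ and a prime divisor $F$ over $X$, we set
\[
L_Y:=\varphi_*L\quad\text{and}\quad \psi_F(L,Y):=\mult_F(q^*L_Y-p^*L).
\]
The divisor $q^*L_Y-p^*L$ is $q$-exceptional. By the negativity lemma, the function $\psi_F(\,\cdot\,,Y)$ is therefore a linear form on $N^1(X)_\R$ which is non-negative on nef classes. In particular, $L\equiv0$ implies $L_Y\equiv0$. Hence each curve $\Gamma$ on $Y$ defines a class $[\Gamma]_X\in N_1(X)_\R$ by the rule $L\cdot[\Gamma]_X:=L_Y\cdot\Gamma$. For a g-pair $(X,B+M)$ we have
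\begin{equation}\label{eq:discr}
a(F,Y,B_Y+M_Y)=a(F,X,B+M)-\psi_F(K_X+B+M,Y).
\end{equation}
\end{notation}

The next lemma keeps track of log discrepancies in a standard perturbation.

\begin{lem}\label{lem:perturb}
Let $X\dashrightarrow Y$ be as in Notation~\ref{not:psi}, let $(X,B+M)$ be a g-pair, and set $D:=K_X+B+M$. Let $H$ be a divisor on $X$, and let $\eta\in(0,1)$ be such that $H+\eta(B+M)$ is ample. Then the divisor
\[
N_W:=(1-\eta)M_W+p^*\bigl(H+\eta(B+M)\bigr)
\]
is nef and big. It defines a g-pair $(Y,(1-\eta)B_Y+N_Y)$ with $K_Y+(1-\eta)B_Y+N_Y=D_Y+H_Y$, for which the log discrepancy of $F$ equals
\begin{equation}\label{eq:perturb}
a(F,Y,B_Y+M_Y)-\psi_F(H,Y)+\eta\bigl(a(F,X)-a(F,X,B+M)\bigr).
\end{equation}
In particular, if $X$ is klt, $(X,B+M)$ is log canonical and $H$ is ample, then there is a klt pair $(X,\Delta)$ with $\Delta$ big and $K_X+\Delta\sim_\R D+H$.
\end{lem}

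\begin{proof}
The first two assertions are clear. We have
\begin{align*}
q^*(D_Y+H_Y)-K_W-N_W={}&(q^*D_Y-K_W-M_W)+(q^*H_Y-p^*H)\\
&-\eta\bigl(p^*(B+M)-M_W\bigr),
\end{align*}
and the coefficient of $F$ in $p^*(B+M)-M_W$ is $a(F,X)-a(F,X,B+M)$. This gives \eqref{eq:perturb}. For the last assertion, take $Y=X$ and $\eta$ small. Then \eqref{eq:perturb} becomes $(1-\eta)a(F,X,B+M)+\eta\, a(F,X)>0$, and Lemma~\ref{lem:usual} applies.
\end{proof}

\subsection{Minimal models and MMP}\label{subsec:mmp}

\begin{dfn}\label{dfn:weak}
Let $(X,B+M)$ and $(Y,B_Y+M_Y)$ be log canonical g-pairs which have the same nef part on a common resolution $(p,q)\colon W\to X\times Y$. The second is a \emph{weak minimal model} of the first if $K_Y+B_Y+M_Y$ is nef and
\[
p^*(K_X+B+M)=q^*(K_Y+B_Y+M_Y)+E
\]
with $E$ effective and $q$-exceptional. It is a \emph{minimal model} if, in addition, $X\dashrightarrow Y$ is a birational contraction and every divisor which it contracts is a component of $p_*E$.
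\end{dfn}

A \emph{flop} of a $\Q$-factorial g-pair $(X,B+M)$ is the flip, with respect to some divisor, of a small extremal contraction over which $K_X+B+M$ is numerically trivial.

We need two results on a $\Q$-factorial klt pair $(X,\Delta)$ of dimension $n$.
\begin{enumerate}[\rm(i)]
\item If $\Delta$ is big, then one can run a $(K_X+\Delta)$-MMP with scaling of an ample divisor, also over a base, and every such MMP terminates; see \cite[Corollary 1.4.2]{BCHM}.
\item Every $(K_X+\Delta)$-negative extremal ray is spanned by a curve $\Gamma$ with $(K_X+\Delta)\cdot\Gamma\geq-2n$; see \cite[Theorem 3.8.1]{BCHM}.
\end{enumerate}

In the setting of Theorem~\ref{thm:lipschitz}, a \emph{$D$-MMP with scaling of $A$} is a sequence $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ of the following kind. Let $D_i$ and $A_i$ be the strict transforms of $D$ and $A$ on $X_i$, and let $\lambda_i\geq0$ be the least number such that $D_i+\lambda_iA_i$ is nef. The sequence stops if $\lambda_i=0$. Otherwise, the next map is the divisorial contraction or the flip of an extremal ray $R_i$ with $D_i\cdot R_i<0$ and $(D_i+\lambda_iA_i)\cdot R_i=0$.

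For each $t>0$, Lemma~\ref{lem:perturb} gives a klt pair $(X,\Delta_t)$ with $\Delta_t$ big and $K_X+\Delta_t\sim_\R D+tA$. The steps with $\lambda_i>t$ are exactly the steps of a $(K_X+\Delta_t)$-MMP with scaling of $A$. By (i), such sequences exist, each $X_i$ is $\Q$-factorial, and $\lambda_i\to0$ if the sequence is infinite.

\subsection{Nakayama--Zariski decomposition}

Let $L$ be a pseudoeffective $\R$-Cartier divisor on $X$, and let $F$ be a prime divisor on a resolution $p\colon W\to X$. We denote by $\sigma_F(L)$ the coefficient of $F$ in the negative part $N_\sigma(p^*L)$ of \cite[Chapter III]{Nak04}. It does not depend on $W$, it vanishes if $L$ is nef, and for big $L$ it is the infimum of $\mult_FG$ over all effective $G\sim_\R p^*L$. We need the following case of \cite[Lemma 2.16]{GL13}.

\begin{lem}\label{lem:exceptional}
Let $q\colon W\to Y$ be a resolution, let $L$ be a pseudoeffective $\R$-Cartier divisor on $Y$, and let $E\geq0$ be $q$-exceptional. Then $\sigma_F(q^*L+E)=\sigma_F(L)+\mult_FE$ for every prime divisor $F$ over $W$.
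\end{lem}

\subsection{Local volumes}

Let $y$ be a closed point of a klt variety $Y$ of dimension $n$. For a prime divisor $F$ over $Y$ with centre $y$, let $\mathfrak a_k(F)\subseteq\mathcal O_{Y,y}$ be the ideal of functions vanishing to order at least $k$ along $F$, and set
\[
\vol(F):=\lim_{k\to\infty}\frac{\length\bigl(\mathcal O_{Y,y}/\mathfrak a_k(F)\bigr)}{k^n/n!}.
\]
The \emph{local volume} $\widehat{\vol}(y,Y)$ is the infimum of $a(F,Y)^n\vol(F)$ over all such $F$; by \cite{LX20}, this agrees with the usual infimum over all real valuations. The next result follows by applying the finite degree formula \cite[Theorem 1.3]{XZ21} and the bound $\widehat{\vol}\leq n^n$ of \cite[Theorem 1.6]{LX19} to an index one cover.

\begin{thm}\label{thm:XZ}
The Cartier index at $y$ of an integral $\Q$-Cartier divisor on $Y$ is at most $n^n/\widehat{\vol}(y,Y)$.
\end{thm}

\section{Tame models}\label{sec:tame}

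In this section we prove the finiteness statement behind both theorems. We fix a log canonical g-pair $(X,B+M)$ of dimension $n$, where $X$ is $\Q$-factorial and klt, and an ample divisor $A$ on $X$. We set $D:=K_X+B+M$.

\begin{dfn}
Let $c>0$. A \emph{$c$-tame model} of $(X,B+M)$ is a birational contraction $X\dashrightarrow Y$ to a $\Q$-factorial variety such that, for every prime divisor $F$ over $X$,
\[
a(F,X,B+M)\leq a(F,Y,B_Y+M_Y)\quad\text{and}\quad \psi_F(A,Y)\leq c\cdot a(F,Y,B_Y+M_Y).
\]
\end{dfn}

\begin{prop}\label{pro:finite}
Let $c>0$, and set $\delta:=\frac1{4c}$. Then there is a finite set $\Sigma\subseteq N_1(X)_\R$ with the following property. If $Y$ is a $c$-tame model of $(X,B+M)$, then every $(D_Y+\delta A_Y)$-negative extremal ray of $Y$ is spanned by a curve $\Gamma$ with $[\Gamma]_X\in\Sigma$.
\end{prop}

\begin{proof}
Fix Cartier divisors $L_1,\dots,L_\rho$ which form a basis of $N^1(X)_\R$, and fix $s>0$ such that all $A\pm sL_j$ are ample. Let $\mathcal H$ be the finite set consisting of $\delta A$ and of the divisors $\delta(A\pm sL_j)$. Fix $\eta\in(0,\frac14]$ such that $H+\eta(B+M)$ is ample for all $H\in\mathcal H$. Let $Y$ be a $c$-tame model, and write $a_Y(F):=a(F,Y,B_Y+M_Y)$. None of the constants below depends on $Y$.

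\medskip
\emph{Step 1.} We first construct klt boundaries on $Y$. Let $H\in\mathcal H$. Since $2\delta A-H$ is ample, we have
\[
\psi_F(H,Y)\leq2\delta\,\psi_F(A,Y)\leq\tfrac12a_Y(F).
\]
As also $\eta\, a(F,X,B+M)\leq\frac14a_Y(F)$, the number \eqref{eq:perturb} is at least
\[
\tfrac14a_Y(F)+\eta\, a(F,X)\geq\delta\,\psi_F(A,Y)+\eta\, a(F,X)>0.
\]
Thus the g-pair on $Y$ given by Lemma~\ref{lem:perturb} is klt. By Lemma~\ref{lem:usual} there is a klt pair $(Y,\Delta_H)$ with
\begin{equation}\label{eq:klt}
K_Y+\Delta_H\sim_\R D_Y+H_Y.
\end{equation}
Moreover, applying \eqref{eq:compare} to this g-pair shows that $Y$ is klt and that
\begin{equation}\label{eq:uniform}
a(F,Y)\geq\delta\,\psi_F(A,Y)+\eta\, a(F,X)\quad\text{for all }F.
\end{equation}

\medskip
\emph{Step 2.} We now bound the Cartier indices on $Y$, following \cite{HQZ25}. Fix a very ample Cartier divisor $L$ on $X$ and $m>0$ such that $mA-L$ is nef. Since $X$ is klt, the $\alpha$-invariant of $L$ is positive; see \cite[Theorem A]{BJ20}. In other words, there is a constant $c_1$ such that $\mult_FG\leq c_1\,a(F,X)$ for all effective $G\sim_\Q L$ and all $F$. For such $G$ we obtain from \eqref{eq:uniform} that
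\begin{equation}\label{eq:order}
\begin{aligned}
\mult_FG_Y&=\mult_FG+\psi_F(L,Y)\\
&\leq c_1\,a(F,X)+m\,\psi_F(A,Y)\leq c_2\,a(F,Y),
\end{aligned}
\end{equation}
where $c_2:=\max\{c_1/\eta,\,m/\delta\}$.

Assume that the centre of $F$ on $Y$ is a closed point $y$, and let $k$ be a positive integer such that $kL_Y$ is Cartier. We view $H^0(X,kL)$ as a subspace of $H^0(Y,kL_Y)$, and we trivialise $kL_Y$ near $y$. By \eqref{eq:order}, the map
\[
H^0(X,kL)\longrightarrow\mathcal O_{Y,y}/\mathfrak a_{\lfloor kc_2a(F,Y)\rfloor+1}(F)
\]
is injective. Letting $k\to\infty$ gives $L^n\leq c_2^n\,a(F,Y)^n\vol(F)$. Therefore $\widehat{\vol}(y,Y)\geq L^n/c_2^n$ for all closed points $y\in Y$. By Theorem~\ref{thm:XZ} there is a positive integer $r$, independent of $Y$, such that $rG$ is Cartier for every integral divisor $G$ on $Y$.

\medskip
\emph{Step 3.} Let $R$ be a $(D_Y+\delta A_Y)$-negative extremal ray. By \eqref{eq:klt} for $H=\delta A$, it is spanned by a curve. Among all curves spanning $R$, let $\Gamma$ have the least degree with respect to some very ample divisor on $Y$. Then
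\[
(D_Y+H_Y)\cdot\Gamma\geq-2n\quad\text{for all }H\in\mathcal H.
\]
Indeed, this is clear if $D_Y+H_Y$ is non-negative on $R$, and otherwise it follows from \eqref{eq:klt}, from (ii) in Section~\ref{subsec:mmp}, and from the choice of $\Gamma$. Take $H=\delta(A\pm sL_j)$. Since $(D_Y+\delta A_Y)\cdot\Gamma<0$, we get
\[
\bigl|L_j\cdot[\Gamma]_X\bigr|\leq\frac{2n}{\delta s}\quad\text{for all }j.
\]
By Step 2, the numbers $L_j\cdot[\Gamma]_X$ lie in $\frac1r\Z$. Only finitely many classes in $N_1(X)_\R$ satisfy these two conditions, and we let $\Sigma$ be the set of them.
\end{proof}

\section{The Lipschitz condition}\label{sec:lipschitz}

In this section we prove Theorem~\ref{thm:lipschitz}. We begin with the necessity of the estimate, which holds for all log canonical g-pairs.

\begin{lem}\label{lem:necessary}
Let $(X,B+M)$ be a log canonical g-pair which has a weak minimal model, and let $A$ be an ample divisor on $X$. Then the estimate in Theorem~\ref{thm:lipschitz}{\rm(c)} holds.
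\end{lem}

\begin{proof}
We use the notation of Definition~\ref{dfn:weak}. Set $D:=K_X+B+M$, $D_Y:=K_Y+B_Y+M_Y$ and $a_Y(F):=a(F,Y,B_Y+M_Y)$. By Lemma~\ref{lem:exceptional}, for every $F$ we have
\begin{equation}\label{eq:sigmaE}
\sigma_F(D)=\mult_FE=a_Y(F)-a(F,X,B+M).
\end{equation}
Choose an ample divisor $L$ on $Y$ such that $q^*L-p^*A$ is big, and an effective divisor $G_0\sim_\R q^*L-p^*A$. Write $K_W+B_W+M_W=q^*D_Y$. After passing to a higher resolution, we may assume that $\Supp B_W\cup\Supp G_0$ has simple normal crossings.

Let $G_1$ be obtained from $G_0$ by deleting the components $F$ with $a_Y(F)=0$. Then the coefficients of $B_W+\frac1CG_1$ are at most $1$ for some $C>0$. Since this divisor has simple normal crossing support, it follows that
\begin{equation}\label{eq:G1}
\mult_FG_1\leq C\,a_Y(F)\quad\text{for all prime divisors }F\text{ over }W.
\end{equation}

Let $t>0$, and let $G\sim_\R p^*(D+tA)$ be effective. Then $G-E+tG_0\sim_\R q^*(D_Y+tL)$, and the pushforward of $G-E+tG_0$ to $Y$ is effective. Hence $G-E+tG_0\geq0$ by the negativity lemma. By \eqref{eq:sigmaE}, a divisor $F$ with $a_Y(F)=0$ is not a component of $E$. Therefore, we even have $G-E+tG_1\geq0$. Together with \eqref{eq:sigmaE} and \eqref{eq:G1}, this gives
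\[
\mult_FG\geq\sigma_F(D)-Ct\,\bigl(a(F,X,B+M)+\sigma_F(D)\bigr)
\]
for all $F$ over $W$. As $D+tA$ is big, the lemma follows by taking the infimum over $G$.
\end{proof}

Next we show that the estimate makes the models in an MMP with scaling tame.

\begin{lem}\label{lem:tame}
In the setting of Theorem~\ref{thm:lipschitz}, assume that {\rm(c)} holds, and consider a $D$-MMP with scaling of $A$ as in Section~\ref{subsec:mmp}. If $0<\lambda_i\leq\frac1{2C}$, then $X_i$ is a $2C$-tame model of $(X,B+M)$.
\end{lem}

\begin{proof}
Let $(p,q)\colon W\to X\times X_i$ be a common resolution. Fix a prime divisor $F$ over $X$. Let $a$ and $a_i$ be its log discrepancies with respect to the g-pairs on $X$ and on $X_i$, and set $\psi:=\psi_F(A,X_i)\geq0$.

The steps leading to $X_i$ are negative for $D$ and non-positive for $D+\lambda_iA$. Hence the $q$-exceptional divisors
\[
p^*D-q^*D_i\quad\text{and}\quad p^*(D+\lambda_iA)-q^*(D_i+\lambda_iA_i)
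\]
are effective. Since $D_i$ is pseudoeffective and $D_i+\lambda_iA_i$ is nef, Lemma~\ref{lem:exceptional} and \eqref{eq:discr} yield
\begin{equation}\label{eq:scaling}
\sigma_F(D)\geq a_i-a\geq0\quad\text{and}\quad\sigma_F(D+\lambda_iA)=a_i-a-\lambda_i\psi.
\end{equation}
Combining \eqref{eq:scaling} with (c) for $t=\lambda_i$, we obtain
\[
\lambda_i\psi\leq\sigma_F(D)-\sigma_F(D+\lambda_iA)\leq C\lambda_i\bigl(a+\sigma_F(D)\bigr)
\]
and
\[
a_i\geq a+\sigma_F(D+\lambda_iA)\geq(1-C\lambda_i)\bigl(a+\sigma_F(D)\bigr)\geq\tfrac12\bigl(a+\sigma_F(D)\bigr).
\]
Thus $\psi\leq2Ca_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear, and (b)$\Rightarrow$(c) is Lemma~\ref{lem:necessary}. Assume (c), and suppose that there is an infinite $D$-MMP with scaling of $A$. Then all $\lambda_i$ are positive, and $\lambda_i\to0$. Let $\delta$ and $\Sigma$ be given by Proposition~\ref{pro:finite} for $c=2C$.

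For all $i\gg0$ we have $\lambda_i<\delta$, the map $X_i\dashrightarrow X_{i+1}$ is a flip, and $X_{i+1}$ is $2C$-tame by Lemma~\ref{lem:tame}. The flipped curves span an extremal ray $R_i^+$ of $X_{i+1}$, and
\[
D_{i+1}\cdot R_i^+>0,\qquad(D_{i+1}+\lambda_iA_{i+1})\cdot R_i^+=0.
\]
Hence $A_{i+1}\cdot R_i^+<0$, and so $(D_{i+1}+\delta A_{i+1})\cdot R_i^+<0$. By Proposition~\ref{pro:finite}, the ray $R_i^+$ is spanned by a curve $\Gamma_i$ with $\gamma_i:=[\Gamma_i]_X\in\Sigma$. But then the numbers
\[
\lambda_i=-\frac{D\cdot\gamma_i}{A\cdot\gamma_i}
\]
take only finitely many values. This is impossible, since they are positive and tend to zero.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We now prove Theorem~\ref{mainthm} and its corollary. Part (a) follows the outline of \cite{Kaw08}; the new point is Step 2.

\begin{proof}[Proof of Theorem~\ref{mainthm}{\rm(a)}]
Set $D:=K_X+B+M$, $D':=K_{X'}+B'+M'$ and $a(F):=a(F,X,B+M)$.

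\medskip
\emph{Step 1.} Fix an ample divisor $A$ on $X$. Let $E'$ be a general member of a very ample linear system on $X'$ such that $\varphi_*A+E'$ is ample, and set
\[
E:=\varphi^{-1}_*E'\quad\text{and}\quad H:=A+E.
\]
By the assumption on $\varphi$, the divisor $E$ contains no log canonical centre of $(X,B+M)$. Hence $(X,(B+\varepsilon E)+M)$ is log canonical for some $\varepsilon>0$; that is,
\begin{equation}\label{eq:lct}
\varepsilon\mult_FE\leq a(F)\quad\text{for all }F.
\end{equation}
Set $c:=2/\varepsilon$ and $\delta:=\frac1{4c}=\varepsilon/8$. Let $\Sigma$ be the finite set given by Proposition~\ref{pro:finite} for the log canonical g-pair $(X,(B+\delta E)+M)$, the divisor $A$ and the constant $c$. Choose $t\in(0,\delta)$ so small that
\begin{equation}\label{eq:gap}
(D+tH)\cdot\gamma>0\quad\text{for all }\gamma\in\Sigma\text{ with }D\cdot\gamma>0.
\end{equation}

By Lemma~\ref{lem:perturb}, applied to $(X,(B+tE)+M)$ and $tA$, there is a klt pair $(X,\Delta)$ with $\Delta$ big and $K_X+\Delta\sim_\R D+tH$. Thus there is a $(D+tH)$-MMP
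\[
X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_\ell
\]
which terminates. The divisor $D'+t\varphi_*H$ is ample, and $\varphi$ is an isomorphism in codimension $1$. Hence $D+tH$ is big, and $\sigma_F(D+tH)=0$ for every prime divisor $F$ on $X$. By Lemma~\ref{lem:exceptional}, no divisor is contracted, so all steps are flips, and the strict transform of $D+tH$ on $X_\ell$ is nef.

By the negativity lemma, this nef divisor and the ample divisor $D'+t\varphi_*H$ have the same pullback to a common resolution. Therefore, $X_\ell\dashrightarrow X'$ is a morphism. It is small and $X'$ is $\Q$-factorial, so it is an isomorphism.

\medskip
\emph{Step 2.} It remains to show that every step is $D$-trivial. Assume by induction that this holds for the steps leading to $Y:=X_i$, where $i<\ell$. Then $D$ and $D_Y$ have the same pullback to a common resolution. In particular, $D_Y$ is nef and $a(F,Y,B_Y+M_Y)=a(F)$ for all $F$.

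These steps are also $H$-negative, so $\psi_F(H,Y)\leq0$ for all $F$. This means that
\begin{equation}\label{eq:monotone}
\psi_F(A,Y)+\mult_FE_Y\leq\mult_FE,
\end{equation}
and both terms on the left are non-negative. From \eqref{eq:lct} and \eqref{eq:monotone} we deduce that
\[
a(F)-\delta\mult_FE_Y\geq a(F)-\delta\mult_FE\geq\tfrac12a(F)\geq\tfrac1c\,\psi_F(A,Y).
\]
The first two terms of this chain are the log discrepancies of $F$ with respect to $(Y,(B_Y+\delta E_Y)+M_Y)$ and $(X,(B+\delta E)+M)$. Thus $Y$ is a $c$-tame model of $(X,(B+\delta E)+M)$.

Let $R$ be the ray flipped in the next step. Since $(D_Y+tH_Y)\cdot R<0$ and $D_Y$ is nef, we have $H_Y\cdot R<0$. Therefore,
\[
(D_Y+\delta E_Y+\delta A_Y)\cdot R=(D_Y+\delta H_Y)\cdot R<0.
\]
By Proposition~\ref{pro:finite}, the ray $R$ is spanned by a curve $\Gamma$ with $\gamma:=[\Gamma]_X\in\Sigma$. We have $D\cdot\gamma\geq0$ and $(D+tH)\cdot\gamma<0$, so \eqref{eq:gap} forces $D\cdot\gamma=0$. Hence the next step is a flop, which completes the induction.
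\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}{\rm(b)}]
Let $f\colon(Y,B_Y+M_Y)\to(X,B+M)$ be a dlt blowup, and set $D_Y:=K_Y+B_Y+M_Y$. We keep the notation $D'$ and $a(F)$. Let $U\subseteq X$ be the largest open set on which $\varphi$ is an isomorphism, and identify it with its image in $X'$. Every prime divisor on $Y$ and every log canonical centre of $(Y,B_Y+M_Y)$ meets $f^{-1}(U)$.

Let $p\colon W\to Y$ be a log resolution of $(Y,B_Y)$ which carries the nef part and admits a morphism $q\colon W\to X'$. By the negativity lemma we have $p^*D_Y=q^*D'$, and every $p$-exceptional divisor is $q$-exceptional. Fix ample divisors $H$ on $Y$ and $L$ on $X'$, and an effective divisor $G\sim_\R q^*L-p^*H$. Choose $\varepsilon>0$ such that
\begin{equation}\label{eq:small}
\varepsilon\mult_FG<\tfrac14a(F)\quad\text{for all $p$-exceptional $F$ with }a(F)>0.
\end{equation}

Apply Lemma~\ref{lem:perturb} to the identity of $Y$, the divisor $\varepsilon H$ and a small $\eta\leq\frac12$. We obtain a nef and big divisor $N_W$ and a relation
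\[
K_W+\Theta+N_W=p^*(D_Y+\varepsilon H),
\]
where $b(F):=1-\mult_F\Theta$ is positive and at least $\frac12a(F)$ for all prime divisors $F$ on $W$. Set
\[
E:=\sum_F\bigl(b(F)-\min\{1,\tfrac12b(F)\}\bigr)F,
\]
where $F$ runs over the $p$-exceptional prime divisors. The coefficient of each such $F$ in $E$ is positive and at least $\frac14a(F)$. Moreover, $\Theta+E$ has simple normal crossing support and coefficients in $[0,1)$. By Lemma~\ref{lem:usual} there is a klt pair $(W,\Delta)$ with $\Delta$ big and
\[
K_W+\Delta\sim_\R p^*(D_Y+\varepsilon H)+E\sim_\R q^*(D'+\varepsilon L)+E-\varepsilon G.
\]
Let $g\colon Y'\to X'$ be a $\Q$-factorial minimal model of $(W,\Delta)$ over $X'$.

The strict transform of $E-\varepsilon G$ on $Y'$ is $g$-nef, so that of $\varepsilon G-E$ is effective by the negativity lemma. By \eqref{eq:small}, the map $W\dashrightarrow Y'$ therefore contracts all $p$-exceptional $F$ with $a(F)>0$.

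Over $U$, the log canonical model of $(W,\Delta)$ is $f^{-1}(U)$. Hence there is a morphism $g^{-1}(U)\to f^{-1}(U)$, and it is small since $\Supp E$ contains all $p$-exceptional divisors. As $Y$ is $\Q$-factorial, it is an isomorphism. Each $p$-exceptional $F$ with $a(F)=0$ meets $q^{-1}(U)$, so it is contracted on $Y'$ as well.

It follows that $Y\dashrightarrow Y'$ is an isomorphism in codimension $1$ and at the generic point of each log canonical centre. The strict transform of $D_Y$ is $g^*D'$. Thus $g$ is a dlt blowup, and we conclude by applying part (a) to $Y\dashrightarrow Y'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flops}]
Let $Y$ and $Y'$ be the two minimal models, and set $D:=K_X+B+M$. By \eqref{eq:sigmaE}, both $X\dashrightarrow Y$ and $X\dashrightarrow Y'$ contract exactly the prime divisors $F$ on $X$ with $\sigma_F(D)>0$. Hence $Y\dashrightarrow Y'$ is an isomorphism in codimension $1$. In case (a) the g-pair on $Y$ is klt, so $Y$ is klt by \eqref{eq:compare}, and Theorem~\ref{mainthm}(a) applies.

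In case (b), each step of either MMP is a step for a klt pair, by Lemma~\ref{lem:perturb} with a small ample divisor. Thus $Y$ and $Y'$ are $\Q$-factorial and klt. Let $F$ have log discrepancy zero for the g-pair on $Y$. By \eqref{eq:sigmaE}, the same holds on $X$ and on $Y'$. A step of an MMP strictly increases the log discrepancy of $F$ unless it is an isomorphism at the generic point of the centre of $F$; see the proof of \cite[Lemma 3.38]{KM98}. Therefore, $Y\dashrightarrow Y'$ is an isomorphism at the generic point of each log canonical centre, and Theorem~\ref{mainthm}(a) applies again.
\end{proof}

\end{document}
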